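# Well-conditioned frames can be quantized at the entropic bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chou and Güntürk proved that a Gaussian frame of $m$ vectors in $\mathbb R^k$, quantized with $L$ levels and decoded by a dual frame, admits worst-case error $\sqrt k\,L^{-(1-\eta)m/k}$ on the unit ball. The volumetric lower bound is $L^{-m/k}$. We show that the optimal error is $(1+o(1))L^{-m/k}$ as $k\to\infty$ and $m/k\to\infty$, uniformly in $L$. For every $k$, it is at most $CL^{-m/k}$ once $m/k$ exceeds an absolute constant. The result is deterministic: it holds for every frame whose condition number is subexponential in $m/k$.

## 1. Introduction

A frame is an $m\times k$ real matrix $E$ of rank $k$. Its condition number is $\kappa=\sigma_{\max}(E)/\sigma_{\min}(E)$. Let $B$ be the Euclidean unit ball of $\mathbb R^k$. The *analysis distortion* of $E$ with $L\ge2$ levels is
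$$
\mathcal D(E,L)=\inf_{\mathcal A\subset\mathbb R,\ |\mathcal A|=L}\ \ \inf_{FE=\mathrm{Id}}\ \ \sup_{x\in B}\ \min_{q\in\mathcal A^m}|x-Fq| .
$$
There are at most $L^m$ points $Fq$, so comparing volumes gives $\mathcal D(E,L)\ge L^{-m/k}$.

### Previous results

Chou and Güntürk [CG1, Theorem 1.1] proved the following for standard Gaussian $E$. If $k\ge4/\eta$ and $m/k$ is large in terms of $\eta$, then with probability at least $1-e^{-c\eta^2m}$,
$$
\mathcal D(E,L)\le\sqrt k\,L^{-(1-\eta)m/k}\qquad\text{for all }L\ge2. \tag{1}
$$
For a single $L$, they also obtained the bound $C\epsilon^{-1}m^{3/2}L^{-\lfloor m/k\rfloor}$ with probability at least $1-\epsilon-e^{-2m}$. They noted that their method gives no exact analogue of (1) for sub-Gaussian frames.

Their sequel [CG2] reaches the entropic exponent for particular deterministic families, including Fourier frames. Huynh and Saab [HS] obtain exponential error decay for structured random matrices. I know of no later improvement of (1), and of no earlier bound for Gaussian frames within a constant factor of $L^{-m/k}$.

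### New results

Throughout, $C$ and $c$ denote positive absolute constants whose values may change.

**Theorem 1.** Let $E$ be any $m\times k$ frame, let $L\ge2$, and put $\omega=\frac km(1+\log_L\kappa)$. If $\omega\le c$, then
$$
1\ \le\ L^{m/k}\,\mathcal D(E,L)\ \le\ 1+C\,\frac{\log 2k}{k}+C\,\omega^{1/200}.
$$
The upper bound holds with an alphabet that is a symmetric arithmetic progression and a dual frame satisfying $\|F\|\le (m/k)\|E^\dagger\|$.

**Corollary 2.** Let $E$ be standard Gaussian and let $Ck/m\le\zeta\le c$. With probability at least $1-\exp(-\zeta m^2/(4k))$, simultaneously for all $L\ge2$,
$$
L^{-m/k}\le\mathcal D(E,L)\le\Big(1+C\frac{\log 2k}{k}+C\zeta^{1/200}\Big)L^{-m/k}.
$$
If instead $E$ has independent isotropic sub-Gaussian rows and $m\ge C'k$, the same inequalities hold with $\zeta=k/m$, with probability at least $1-2e^{-c'm}$. Here $C'$ and $c'$ depend only on the sub-Gaussian norm.

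Thus the factor $\sqrt k$, the loss $\eta$ in the exponent, and the lower bound on $k$ in (1) all disappear. The leading constant tends to its optimal value $1$, with no relation required among $k$, $m/k$ and $L$. Section 6 shows that the term $(\log 2k)/k$ has the right order and that the dependence on $\kappa$ cannot be dropped.

Theorem 1 does not provide an efficient encoder, and I have not optimized its constants. The following simpler result does provide one. It improves (1) whenever $\eta m/k\ge C$, and it is optimal up to a constant factor for bounded $L$.

**Theorem 3.** For every frame $E$ and every $L\ge2$, there are a dual frame and a randomized polynomial-time encoder with error at most $L^{C-m/k}$ on $B$.

### Outline

We use some of the coefficients as base-$L$ digits, which generate a grid in a large cube of $\mathbb R^p$, where $p$ is a large multiple of $k$. This is the condensation of [CG1] with $\beta=L$.

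We then project the cube to $\mathbb R^k$ so that its mass is spread over the ball with almost no loss (Section 3). The preimages of small balls are thin convex bodies. The remaining coefficients generate small shifts of the grid, chosen so that the shifted grids meet all of these bodies (Section 4). Since the shifts are small, they barely disturb duality (Section 5).

## 2. Preliminaries

Write $[L]=\{0,\dots,L-1\}$, $A_L=[L]-\frac{L-1}2$ and $\mathbb B=\sqrt k\,B$. The norm $\|\cdot\|$ is the Euclidean operator norm. By Stirling's formula,
$$
ck^{-1/2}(2\pi e)^{k/2}\le\operatorname{vol}\mathbb B\le(2\pi e)^{k/2}. \tag{2}
$$

### Quoted results

**(Q1)** [DS] For a standard Gaussian $u\times v$ matrix with $u\ge v$, each of the events $\sigma_{\max}>\sqrt u+\sqrt v+t$ and $\sigma_{\min}<\sqrt u-\sqrt v-t$ has probability at most $e^{-t^2/2}$.

**(Q2)** [Si] A centered Gaussian vector $(g_i)$ satisfies $\Pr(\max_i|g_i|\le t)\ge\prod_i\Pr(|g_i|\le t)$.

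**(Q3)** [Fe, XVI.2] Let $\varphi_J$ be the density of the standardized sum of $J$ independent uniform variables, and let $\varphi$ be the standard normal density. Then $\sup|\varphi_J-\varphi|\le C/J$.

**(Q4)** [AB] For $k<r\le m$, every frame $E$ has a submatrix $E_0$ of $r$ rows with
$$\sigma_{\min}(E_0)\ge\frac{1-\sqrt{k/r}}{1+\sqrt{m/r}}\,\sigma_{\min}(E).$$

**(Q5)** [SS, Theorem 2] If $\Pi$ is an orthogonal projection of rank $r$ on $\mathbb R^p$, there is a coordinate subspace of dimension $\lfloor r/4\rfloor$ on which $|\Pi y|\ge\frac12\sqrt{r/p}\,|y|$.

**(Q6)** [ORW, Theorem 1.2] For large $p$ and any convex body $K\subset\mathbb R^p$ of volume at least $Cp^3$, a Haar-random lattice $\mathcal L$ of covolume one satisfies $\mathcal L+K=\mathbb R^p$ with probability at least $1-Ce^{-cp}$.

**(Q7)** Let $\ell_1\le\dots\le\ell_p$ be the successive minima of a lattice $\mathcal L\subset\mathbb R^p$. Then $\ell_1(\mathcal L)\ell_p(\mathcal L^*)\le p$ [Ba]. Also, $\ell_p$ is at most twice the covering radius, and $\mathcal L$ has a basis of vectors of length at most $p\ell_p$ [Ca]. The corresponding basis matrix has norm at most $p^{3/2}\ell_p$.

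### Parameters

We prove the following statement, where $\varepsilon_0$ is a sufficiently small absolute constant.

**Proposition 4.** If $0<\varepsilon\le\varepsilon_0$ and $\omega\le\varepsilon^{200}$, then an alphabet and a dual frame as in Theorem 1 achieve error at most $e^{C\varepsilon}\varepsilon^{-C/k}L^{-m/k}$.

Theorem 1 follows by taking $\varepsilon=\max(\omega^{1/200},\varepsilon_0/k)$.

Through Section 5 we assume the hypotheses of Proposition 4, and numerical inequalities are asserted for $\varepsilon_0$ small enough. Put
$$
b=\frac mk\log_2L,\qquad \lambda=\lceil\varepsilon^{-2}\rceil\lceil\varepsilon^{-12}\rceil,\qquad p=\lambda k,\qquad \gamma=\frac\varepsilon\lambda,\qquad \Xi=\frac{e^{\varepsilon k}}\varepsilon .
$$
Then
$$
b\ge m/k\ge\varepsilon^{-200},\qquad \lambda\le1/\gamma\le\varepsilon^{-16}\le b^{1/10},\qquad \gamma p=\varepsilon k,\qquad k\le\Xi,\qquad p\le\Xi^{16}.
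$$
In particular, $b$ and $p$ are large.

Let $N=L^s$ be the least power of $L$ with $N\ge L\kappa b^{130}$. Since $\log_2(L\kappa)=\omega b$, we have $\log_2N\le2\varepsilon^{200}b+130\log_2b$. Therefore
$$
N^{5\lambda}\le2^b=L^{m/k},\qquad n:=m-ps\ge4m/5. \tag{3}
$$

## 3. Projecting a cube onto a ball

Let $\mathcal I=[-\frac12,\frac12]^p$.

**Lemma 5.** There is an absolute constant $C_0$ with the following property. For every subspace $\mathcal W\subset\mathbb R^p$ of dimension at most $k$, there is a $k\times p$ matrix $G_0$ vanishing on $\mathcal W$ such that every $G$ with $\|G-G_0\|\le2\gamma$ satisfies $\|G\|\le4$, $\mathbb B\subset G\mathcal I$, and
$$
\operatorname{vol}\{u\in\mathcal I:Gu\in x+\rho\mathbb B\}\ge\Xi^{-C_0}\rho^k\qquad(x\in\mathbb B,\ 0<\rho\le\varepsilon).
$$

*Proof.* Put $J=\lceil\varepsilon^{-12}\rceil$ and $d=\lceil\varepsilon^{-2}\rceil k$, so that $p=Jd$. Let $\Sigma:\mathbb R^p\to\mathbb R^d$ sum consecutive blocks of $J$ coordinates and multiply by $\sqrt{12/J}$. If $U$ is uniform on $\mathcal I$, then $\Sigma U$ has density $\varphi_J^{\otimes d}$.

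**Step 1: the matrix.** Let $\Pi$ be an orthogonal projection of rank $d-k$ on $\mathbb R^d$ that vanishes on $\Sigma\mathcal W$. Let $\Gamma$ be a standard Gaussian $k\times d$ matrix. By (Q1) and a union bound over $\binom dk\le(ed/k)^k$ column sets, the following both hold with positive probability:

- all $k$ singular values of $\Gamma\Pi$ are at least $\sqrt d/2$;
- every submatrix of $k$ columns of $\Gamma\Pi$ has norm at most $2\sqrt k+2\sqrt{k\log(ed/k)}$.

Fix such a $\Gamma$ and put $P=(\Gamma\Pi\Gamma^T)^{-1/2}\Gamma\Pi$. This matrix has orthonormal rows, and its column submatrices satisfy
$$\|P_S\|^2\le C(k/d)\log(ed/k)\le\varepsilon\qquad(|S|\le k).$$
Set $G_0=P\Sigma$. Then $G_0\mathcal W=0$ and $G_0G_0^T=12\,\mathrm{Id}$. Hence every $G$ in the statement has rank $k$ and norm at most $4$.

**Step 2: bounded preimages.** We use the truncation argument of Lyubarskii and Vershynin [LV]. The set $S$ of coordinates where $P^Tx$ exceeds $|x|/\sqrt k$ in absolute value has at most $k$ elements. Setting these coordinates to zero gives a vector $z_0$ with
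$$|z_0|\le|x|,\qquad \|z_0\|_\infty\le|x|/\sqrt k,\qquad |x-Pz_0|=|P_SP_S^Tx|\le\varepsilon|x|.$$
Iterate on the residual and sum. Every $x\in(1+4\varepsilon)\mathbb B$ is then of the form $Pz$ with $|z|\le|x|/(1-\varepsilon)$ and $\|z\|_\infty\le2$.

**Step 3: the density of $G_0U$.** By (Q3), $\varphi_J\ge(1-CJ^{-1/2})\varphi$ on $[-\sqrt{\log J},\sqrt{\log J}]$. Put $t=\sqrt{\log J}-2$, and let $g$ be a standard Gaussian vector in $\ker P$. For $x$ and $z$ as in Step 2, the density of $G_0U$ at $x$ is
$$
\int_{\ker P}\varphi_J^{\otimes d}(z+w)\,dw\ \ge\ (1-CJ^{-1/2})^d\,(2\pi)^{-k/2}e^{-|z|^2/2}\,\Pr(\|g\|_\infty\le t).
$$
To obtain this, restrict to $\|w\|_\infty\le t$, pair $w$ with $-w$, and use $\cosh\langle z,w\rangle\ge1$.

Each coordinate of $g$ has variance at most one. By (Q2), the last probability is at least $(1-J^{-1/4})^d$. Since $dJ^{-1/4}\le2\varepsilon k$, the density is at least
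$$\beta:=e^{-C\varepsilon k}(2\pi e)^{-k/2}$$
throughout $(1+4\varepsilon)\mathbb B$.

**Step 4: perturbation.** On $\mathcal I$ we have $|(G-G_0)u|\le\gamma\sqrt p\le\varepsilon^2\sqrt k$. Thus, for $x\in(1+3\varepsilon)\mathbb B$,
$$\Pr\big(GU\in x+(\varepsilon+\varepsilon^2)\mathbb B\big)\ge\beta\operatorname{vol}(\varepsilon\mathbb B).$$
Let $\mathcal C$ be the set where the density of $GU$ is at least $\beta(1+\varepsilon)^{-k}$. The last inequality shows that $\mathcal C+2\varepsilon\mathbb B\supset(1+3\varepsilon)\mathbb B$.

The density of $GU$ is proportional to the volume of a slice of $\mathcal I$. By Brunn's concavity principle, $\mathcal C$ is compact and convex. Comparing support functions gives $\mathcal C\supset(1+\varepsilon)\mathbb B$. The remaining assertions follow from (2) and $k\le\Xi$. ∎

## 4. Meeting many convex bodies with small shifts of a grid

**Proposition 6.** Let $K\subset\mathbb R^p$ be an origin-symmetric convex body, and let $K_1,\dots,K_\nu$ be convex bodies, with $\nu\le e^{\varepsilon p}$. Assume:

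1. $K_j-K_j\subset2K$ and $\operatorname{vol}K_j\ge p^4e^{5\varepsilon k}L^{-n}$ for every $j$;
2. $2^{-b}[-1,1]^p\subset\frac\gamma4K$;
3. every $v\in\mathbb Z^p\cap NK$ satisfies $|v|^2\le p/N$.

Then there is $T\in[0,1]^{p\times n}$, with all row and column sums at most $b^{14}$, such that $\mathbb Z^p+T[L]^n$ meets every translate of every $K_j+\frac\gamma4K$.

When $k$ is large compared with $b$, we construct a sparse $T$. Otherwise the bound on row and column sums is automatic, and we use a lattice.

### 4.1. The case $k\ge b^{12}$

**Step 1: discretization.** Two points of $K_j$ that are congruent modulo $\mathbb Z^p$ differ by an integer vector $v$ with $\|v\|_1\le|v|^2\le p/N$. The number of such vectors is at most
$$N^{p/N}\sum_{v\in\mathbb Z^p}N^{-\|v\|_1}=N^{p/N}\Big(1+\frac2{N-1}\Big)^p\le e^{\varepsilon k}.$$
So the image of $K_j$ in $\mathbb R^p/\mathbb Z^p$ has measure at least $e^{4\varepsilon k}L^{-n}$.

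Choose a prime $Q$ with $2^b<Q\le2^{b+1}$; note that $Q>2L$. Divide the torus into the cells $(y+[0,1)^p)/Q$, indexed by $y\in\mathbb F_Q^p$. Let $S_j\subset\mathbb F_Q^p$ index the cells that meet the image of $K_j$. Put
$$n'=n-\lfloor7p/b^3\rfloor\ge m/2,\qquad\mu=e^{3\varepsilon k}.$$
Since $L^{n-n'}\le2^{7p/b^2}\le e^{\varepsilon k}$, each $S_j$ has density at least $\mu L^{-n'}$.

We will find $\bar T\in\mathbb F_Q^{p\times n}$, with at most $b^{14}$ nonzero entries in each row and column, such that
$$
(y+\bar T[L]^n)\cap S_j\ne\emptyset\qquad\text{for all }y\text{ and }j. \tag{4}
$$
This suffices. Represent the entries of $\bar T$ in $[Q]$ and put $T=\bar T/Q$. For every real $y$, some point of $y+\mathbb Z^p+T[L]^n$ is then within $\ell_\infty$-distance $1/Q$ of $K_j$, and assumption 2 applies.

**Step 2: removing sparse frequencies.** Write $|\xi|_0$ for the number of nonzero coordinates of $\xi\in\mathbb F_Q^p$. Put $r=\lceil p/b^4\rceil$ and $w=\lfloor p/b^9\rfloor$. There is $W\in\mathbb F_Q^{p\times r}$, with at most four nonzero entries per row, such that
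$$
W^T\xi\ne0\qquad\text{whenever }1\le|\xi|_0\le w. \tag{5}
$$
This is the standard unique-neighbour argument for low-density parity-check codes. Let each row be the sum of four independent, uniformly random standard basis vectors. Consider a fixed set of $i\le w$ rows. If no basis vector is chosen exactly once in these rows, then at most $2i$ distinct ones are chosen. The probability that this happens for some nonempty set of at most $w$ rows is at most
$$
\sum_{i=1}^w\binom pi\binom r{2i}\Big(\frac{2i}r\Big)^{4i}\le\sum_{i=1}^w\Big(\frac{4e^3pi}{r^2}\Big)^i\le\sum_{i\ge1}\Big(\frac{4e^3}b\Big)^i<1.
$$
A basis vector chosen exactly once among the rows in the support of $\xi$ gives a nonzero coordinate of $W^T\xi$. This proves (5).

**Step 3: covering almost all points.** Let $T'\in\mathbb F_Q^{p\times n'}$ have independent entries. Each entry is uniform on $\mathbb F_Q$ with probability $\theta=b^{12}/p$, and is zero otherwise. Write $e_Q(u)=e^{2\pi iu/Q}$. A column $t$ of $T'$ satisfies
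$$
\mathbb E\,e_Q(\langle\xi,t\rangle)=(1-\theta)^{|\xi|_0}\le e^{-b^3}\qquad\text{if }|\xi|_0>w. \tag{6}
$$

Fix $j$, and define functions of mean one on $\mathbb F_Q^p$ by
$$
f(y)=\frac{Q^{p-r}}{|S_j|}\sum_{u\in\mathbb F_Q^r}1_{S_j}(y+Wu),\qquad g(y)=L^{-n'}\sum_{a\in[L]^{n'}}f(y+T'a).
$$
Let $a_\xi=|\hat f(\xi)|^2$, with Fourier coefficients taken with respect to the uniform probability measure. Then $a_\xi\le1$ and $\sum_\xi a_\xi\le L^{n'}/\mu$. By (5), $a_\xi=0$ for $1\le|\xi|_0\le w$. The variance of $g$ is therefore
$$
Y=\sum_{|\xi|_0>w}a_\xi X_\xi,\qquad X_\xi=\prod_{t\text{ column of }T'}\phi(\langle\xi,t\rangle)\in[0,1],
$$
where
$$
\phi(u)=\Big|\frac1L\sum_{l\in[L]}e_Q(lu)\Big|^2=\sum_{|l|<L}\alpha_l\,e_Q(lu),\qquad\alpha_l=\frac{L-|l|}{L^2}.
$$
Note that $\sum\alpha_l=1$, $\alpha_0=1/L$, and $\sum\alpha_l^2=\frac{2L^2+1}{3L^3}\le\frac3{4L}$.

We claim that
$$
\Pr(Y>e^{-\varepsilon k})\le2e^{-2p}. \tag{7}
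$$
Put $\tau=e^{-k}/\mu$. Then $Y\le Y_1+Y_2$, where
$$Y_1=\sum_{|\xi|_0>w}a_\xi\min(X_\xi,\tau),\qquad Y_2=\tau^{-1}\sum_{|\xi|_0>w}a_\xi X_\xi^2.$$

*The term $Y_2$.* Since $Q>2L$, (6) gives $\mathbb E\,\phi(\langle\xi,t\rangle)^2\le\frac3{4L}+e^{-b^3}\le\frac4{5L}$ for $|\xi|_0>w$. Hence $\mathbb EY_2\le e^k(4/5)^{n'}$, and
$$\Pr\big(Y_2>\tfrac12e^{-\varepsilon k}\big)\le2e^{2k}(4/5)^{m/2}\le e^{-2p}.$$

*The term $Y_1$.* Put $h=\lceil b\rceil$ and expand $Y_1^h$ as a sum over sequences $(\xi_1,\dots,\xi_h)$. Call an index $i$ *dependent* if
$$|l_1\xi_1+\dots+l_i\xi_i|_0\le w$$
for some integers $l_1,\dots,l_i\in(-L,L)$ with $l_i\ne0$. Otherwise call it *free*. Given $\xi_1,\dots,\xi_{i-1}$, the number of $\xi_i$ that make $i$ dependent is at most
$$(2L)^h\binom pwQ^w\le\exp\big((b+1)^2+2bw\big)\le e^k.$$

Let $I$ be the set of free indices. Every nontrivial combination of $(\xi_i)_{i\in I}$ with integer coefficients in $(-L,L)$ has more than $w$ nonzero coordinates, as one sees from its last nonzero coefficient. Expanding $\phi$ and applying (6) gives
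$$
\mathbb E\prod_{i\in I}X_{\xi_i}\le\big(L^{-|I|}+e^{-b^3}\big)^{n'}\le e^kL^{-n'|I|}.
$$
The last inequality uses $L^he^{-b^3}\le1/b$ and $n'\le bk$.

Bound the factor belonging to each dependent index by $\tau$. Then sum successively over $\xi_h,\dots,\xi_1$. Each summation contributes at most
$$L^{-n'}\sum_\xi a_\xi+e^k\tau\le2/\mu.$$
Thus $\mathbb EY_1^h\le e^k(2/\mu)^h$, and
$$\Pr\big(Y_1>\tfrac12e^{-\varepsilon k}\big)\le e^k(4e^{-2\varepsilon k})^h\le e^{k-\varepsilon bk}\le e^{-2p}.$$
This proves (7).

*Sparsity.* By Markov's inequality, a given row of $T'$ has at most $2\theta n'$ nonzero entries with probability at least $1/2$. For a given column, the corresponding probability is at least $1-p/(2n')$. These are decreasing events in the independent indicators of the nonzero entries. By Harris's inequality, they all hold with probability at least
$$2^{-p}\big(1-p/(2n')\big)^{n'}\ge4^{-p}>2\nu e^{-2p}.$$

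We can therefore fix $T'$ with at most $2\theta n'\le2b^{13}$ nonzero entries in each row and column, such that $Y\le e^{-\varepsilon k}$ for every $j$. Let $U_j$ be the zero set of the corresponding function $g$. By Chebyshev's inequality, $U_j$ has density at most $e^{-\varepsilon k}$.

**Step 4: covering all points.** We finish with a few random translates, an idea going back to Rogers. Choose $z_1,\dots,z_{\lceil b^2\rceil}$ independently and uniformly in $\mathbb F_Q^p$. Since $\nu Q^pe^{-\varepsilon kb^2}<1$, there is a choice such that, for all $y$ and $j$, some $y+z_i$ lies outside $U_j$. For this $i$,
$$y+z_i+Wu+T'a\in S_j\qquad\text{for some }u\in\mathbb F_Q^r,\ a\in[L]^{n'}.$$

Form a list consisting of the $z_i$ and the multiples of the columns of $W$ by $2^l$, for $0\le l<\lceil\log_2Q\rceil$. Every vector $z_i+Wu$ is a subset sum of this list. The list has at most $5p/b^3$ members, and each coordinate is nonzero in at most $2b^2$ of them.

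Split each member into as few disjointly supported pieces as possible, each with at most $\lceil b^5\rceil$ nonzero entries. This gives at most $5p/b^3+2b^2p/b^5=7p/b^3$ pieces. Append them to $T'$ as columns, and pad with zero columns. The resulting $p\times n$ matrix $\bar T$ has the required sparsity and satisfies (4). ∎

### 4.2. The case $k<b^{12}$

We approximate a covering lattice by a cyclic extension of $\mathbb Z^p$. Approximation by lattices with cyclic quotient goes back to Paz and Schnorr [PS]. We need the following version.

**Lemma 7.** Let $X$ be a real $p\times p$ matrix with $p\ge2$. Let $H$ be a positive integer with $H\ge Cp^2\log(p(\|X\|+H))$. Then there is a nonsingular integer matrix $X'$ such that $\max|X'_{ij}-X_{ij}|\le H$ and $\mathbb Z^p/X'\mathbb Z^p$ is cyclic.

*Proof.* Choose the $X'_{ij}$ independently and uniformly in $\lfloor X_{ij}\rfloor+[H]$. It suffices to show that, with positive probability, $X'$ is nonsingular and has rank at least $p-1$ modulo every prime $q$.

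*Primes $q\le H$.* An entry takes any given residue with probability at most $\pi_q=1/q+1/H$. So a column lies in a given subspace of codimension $i$ with probability at most $\pi_q^i$. The first $p-1$ columns are therefore dependent modulo $q$ with probability at most $\pi_q^2/(1-\pi_q)$. By dominated convergence, the sum of these bounds over $q\le H$ tends, as $H\to\infty$, to
$$\sum_{q\text{ prime}}\frac1{q(q-1)}\le\frac{11}{12}.$$
For $C$ large, the sum is below $0.95$.

*Primes $q>H$.* Let $D_i$ be the leading $i\times i$ minor, with $D_0=1$. Call $i$ *good* if $D_i\ne0$ and no prime $q>H$ divides both $D_i$ and $D_{i-1}$. The index $1$ fails to be good with probability at most $1/H$.

Condition on a leading $i\times i$ block for which $i$ is good. Then $D_{i+1}$ is a polynomial of degree at most two in the new entries. The coefficient of $X'_{i+1,i+1}$ is $D_i$, and the coefficient of $X'_{i,i+1}X'_{i+1,i}$ is $-D_{i-1}$. So $D_{i+1}=0$ with probability at most $1/H$. By the Schwartz–Zippel lemma, each prime $q>H$ dividing $D_i$ divides $D_{i+1}$ with probability at most $2/H$. There are at most $p\log_2(p(\|X\|+H))$ such primes.

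For $C$ large, all indices are therefore good with probability at least $0.99$. When $p$ is good, $X'$ is nonsingular and has rank at least $p-1$ modulo every $q>H$. ∎

Now suppose $k<b^{12}$. Then $p,n\le m\le bk<b^{13}$, so every $T\in[0,1]^{p\times n}$ has the required row and column sums. Since $p<N$, assumption 3 gives $\mathbb Z^p\cap NK=\{0\}$.

By (Q6), rescaling, and a union bound over the $\nu\le e^{\varepsilon p}$ bodies, there is a lattice $\mathcal L$ of covolume $2L^{-n}$ that meets every translate of every $K_j$.

By John's theorem, we may change coordinates so that $K\subset B_2^p\subset\sqrt pK$. Let $\mathcal Z$ denote the image of $\mathbb Z^p$. Then $\ell_1(\mathcal Z)\ge N/\sqrt p$. The covering radius of $\mathcal L$ is at most $2$, because $K_1$ lies in a translate of $2K$. By (Q7), there are basis matrices $\mathsf A$ of $\mathcal L$ and $\mathsf D$ of $\mathcal Z^*$ with
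$$\|\mathsf A\|\le4p^{3/2},\qquad\|\mathsf D\|\le p^3/N.$$

Put $X=\mathsf A^{-1}\mathsf D^{-T}$. Then $|\det X|=L^n/2$ and $\|X^{-1}\|\le1$, so $\|X\|\le L^n\le2^{b^{13}}$. Apply Lemma 7 with $H=\lceil b^{40}\rceil$, and set $\Psi=\mathsf AX'\mathsf D^T$. Since $N\ge b^{130}$,
$$\|\Psi-\mathrm{Id}\|\le4p^{11/2}H/N\le b^{-18}.$$
The lattice
$$\mathcal L'=\Psi^{-1}\mathcal L=\mathsf D^{-T}(X')^{-1}\mathbb Z^p$$
contains $\mathcal Z=\mathsf D^{-T}\mathbb Z^p$. The quotient is cyclic, of order $|\det X'|=|\det\Psi|\,L^n/2\le L^n$.

The lattice $\mathcal L'$ meets every translate of $\Psi^{-1}K_j$. Moreover,
$$(\Psi^{-1}-\mathrm{Id})(K_j-K_j)\subset4b^{-18}\sqrt p\,K\subset\tfrac\gamma4K,$$
so $\Psi^{-1}K_j$ lies in a translate of $K_j+\frac\gamma4K$. Hence $\mathcal L'$ meets every translate of $K_j+\frac\gamma4K$.

Return to the original coordinates, and let $t$ generate $\mathcal L'/\mathbb Z^p$. Let the columns of $T$ be the coordinatewise fractional parts of $t,Lt,\dots,L^{n-1}t$. Base-$L$ expansion shows that $\mathbb Z^p+T[L]^n=\mathcal L'$. This completes the proof of Proposition 6. ∎

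## 5. Proof of Proposition 4

Rescale so that $\sigma_{\min}(E)=1$ and $\|E\|=\kappa$.

**Step 1: preparing for duality.** By (Q4), we may reorder the rows so that the last $4k$ form a matrix with least singular value at least $\frac12\sqrt{k/m}$. Let $E_1$ consist of the first $ps$ rows and $E_2$ of the last $n$ rows.

Define $R:\mathbb R^{ps}\to\mathbb R^p$ by $(Ra)_i=\sum_{l=0}^{s-1}L^la_{i,l}$. Then $RA_L^{ps}=A_N^p$ and $\|R\|\le2N/L$.

Let $\Pi$ project onto the orthogonal complement of the range of $RE_1$. By (Q5), there are $4k$ coordinates of $\mathbb R^p$ on whose span $|\Pi y|\ge|y|/3$. Put $M=\lfloor\gamma N/(4L)\rfloor$. Let $Z\in\mathbb Z^{p\times n}$ be $M$ times the matrix that copies the last $4k$ coordinates of $\mathbb R^n$ to these coordinates. With $V_0=[R\ \ Z]$,
$$|V_0Ex|\ge|\Pi ZE_2x|\ge\tfrac M6\sqrt{k/m}\,|x|.$$
Set $\delta=\frac{\gamma M}6\sqrt{k/m}$. Then
$$\|\delta(V_0E)^\dagger\|\le\gamma,\qquad M\ge\kappa b^{129},\qquad\delta\ge\kappa b^{128},\qquad\|V_0\|\le2N.$$

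**Step 2: the projection.** Put
$$\rho=\Xi^{(C_0+71)/k}L^{-m/k}.$$
We have $\Xi^{(C_0+71)/k}\le(e/\varepsilon)^{C_0+71}\le N^\lambda$. So (3) gives $\rho\le N^{-4\lambda}\le\varepsilon$.

Take $G_0$ from Lemma 5, with $\mathcal W$ equal to the range of $V_0E$. For a standard Gaussian $k\times p$ matrix $\Gamma$, let
$$G=G_0+\delta(V_0E)^\dagger+\Delta,\qquad\Delta=\frac\Gamma{N\sqrt p}.$$
By (Q1), $\|\Delta\|\le4/N\le\gamma$ except with probability $e^{-2p}$.

If $|v|^2>p/N$, the coordinates of $\Delta v$ are independent Gaussians with standard deviation at least $N^{-3/2}$. Bounding their density and using (2),
$$\Pr(Gv\in N^2\rho\mathbb B)\le(\sqrt e\,N^{7/2}\rho)^k\le(N^4\rho)^k.$$
There are at most $N^{3p}$ integer vectors with $\|v\|_\infty\le N^2/2$, and $(N^{3\lambda+4}\rho)^k\le1/4$. We can therefore fix $G$ such that $\|\Delta\|\le4/N$, the conclusions of Lemma 5 hold, and
$$
v\in\mathbb Z^p,\quad\|v\|_\infty\le N^2/2,\quad Gv\in N^2\rho\mathbb B\quad\Longrightarrow\quad|v|^2\le p/N. \tag{8}
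$$

**Step 3: the covering.** Let $x_1,\dots,x_\nu\in\mathbb B$ be such that the sets $x_j+\frac\gamma4\mathbb B$ cover $\mathbb B$, with $\nu\le(12/\gamma)^k\le e^{\varepsilon p}$. Put $N'=(1-\gamma)N$ and
$$
K=N'\{u\in\mathcal I:Gu\in\rho\mathbb B\},\qquad K_j=N'\{u\in\mathcal I:Gu\in x_j+\rho\mathbb B\}.
$$
We check the assumptions of Proposition 6.

1. Clearly $K_j-K_j\subset2K$. By Lemma 5,
$$\operatorname{vol}K_j\ge e^{-2\varepsilon k}L^{ps}\,\Xi^{-C_0}\rho^k\ge\Xi^{69}L^{-n}\ge p^4e^{5\varepsilon k}L^{-n}.$$
2. This follows from $\|G\|\le4$, $\rho\ge2^{-b}$ and $\gamma N'\ge16\sqrt\lambda$.
3. This follows from (8).

Let $T$ be the matrix given by Proposition 6, and put $V=[R\ \ Z+T]$. We claim that
$$
\mathbb B\subset\frac1{N'}\,GVA_L^m+(1+\varepsilon)\rho\,\mathbb B. \tag{9}
$$

Let $x\in\mathbb B$. Since $\mathbb B\subset G\mathcal I$, we can write $x=x_j+Gu_0$ with $u_0\in\frac\gamma4\mathcal I$. Because $Z$ is an integer matrix, the set $(\mathbb Z+\frac{N-1}2)^p+(Z+T)A_L^n$ is a translate of $\mathbb Z^p+T[L]^n$. Hence there are $v\in(\mathbb Z+\frac{N-1}2)^p$ and $a\in A_L^n$ with
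$$y:=v+(Z+T)a\ \in\ N'u_0+K_j+\tfrac\gamma4K.$$
It follows that $Gy/N'\in x+(1+\gamma/4)\rho\mathbb B$. Also,
$$\|v\|_\infty\le\frac{N'}2\Big(1+\frac\gamma2\Big)+\frac L2(M+b^{14})\le\frac N2\Big(1-\frac\gamma2\Big)+\frac{\gamma N}4=\frac N2 .$$
Thus $v\in A_N^p=RA_L^{ps}$, so $y\in VA_L^m$. This proves (9).

**Step 4: exact duality.** The row and column sums of $T$ give $\|T\|\le b^{14}$. Since $G_0V_0E=0$,
$$GVE=\delta\,\mathrm{Id}+\Delta V_0E+GTE_2.$$
The last two terms have total norm at most $8\kappa+4b^{14}\kappa\le\varepsilon\delta$. Thus $GVE=\delta\Phi$ with $\|\Phi-\mathrm{Id}\|\le\varepsilon$. Define
$$F=\delta^{-1}\Phi^{-1}GV,\qquad\mathcal A=\frac{(1+\varepsilon)\delta}{N'\sqrt k}\,A_L .$$
Then $FE=\mathrm{Id}$.

For $x\in B$, apply (9) to $\sqrt k\,\Phi x/(1+\varepsilon)\in\mathbb B$, and multiply by $(1+\varepsilon)\Phi^{-1}/\sqrt k$. This gives $q\in\mathcal A^m$ with
$$|x-Fq|\le\frac{(1+\varepsilon)^2}{1-\varepsilon}\,\rho\le e^{C\varepsilon}\varepsilon^{-C/k}L^{-m/k}.$$
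Finally, $\|V\|\le3N/L$, so $\|F\|\le C\gamma^{-2}\sqrt{m/k}\le m/k$. This proves Proposition 4, and with it Theorem 1. ∎

## 6. Random frames, sharpness, and an efficient encoder

### Proof of Corollary 2

Let $t=\zeta m/k$, which exceeds a large absolute constant. By (Q1), $\sigma_{\max}(E)\le e^t\sqrt m/2$ except with probability $e^{-tm}$. By [CG1, Theorem 4.3],
$$\Pr\big(\sigma_{\min}(E)\le e^{-t}\sqrt m/2\big)\le2(10+8\sqrt t)^ke^{m/2}e^{-t(m-k+1)}.$$
Since $m\ge2k$, the right side is at most $e^{-tm/3}$. So $\kappa\le e^{2t}$ with probability at least $1-e^{-tm/4}$. On this event $\omega\le4\zeta$ for every $L\ge2$, and Theorem 1 applies.

In the sub-Gaussian case, [Ve, Theorem 5.39] gives $\kappa\le3$ with probability at least $1-2e^{-c'm}$ when $m\ge C'k$. Then $\omega\le3k/m$ for every $L$. ∎

### Sharpness of Theorem 1

*The term $(\log 2k)/k$.* Every covering of $\mathbb R^k$ by equal balls has density at least $ck$ [CFR]. As $r\to0$, the number of balls of radius $r$ needed to cover $B$ is therefore at least $(ck-o(1))r^{-k}$. Hence, for fixed large $k$,
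$$\liminf_{m\to\infty}\ \inf_E\ L^{m/k}\mathcal D(E,L)\ge(ck)^{1/k}\ge1+c\,\frac{\log k}k .$$

*The condition number.* Let $L=2$, let $k$ be even, and put $\kappa=100\sqrt k\,2^{m/k}$. Let the rows of $E$ be $e_1,\dots,e_{k/2},\kappa e_{k/2+1},\dots,\kappa e_k$, followed by zeros. The first $k$ columns of every dual are $e_1,\dots,e_{k/2},e_{k/2+1}/\kappa,\dots,e_k/\kappa$.

Let $d$ be the spacing of the alphabet. We may assume the error is at most $1$, so that only points in $2B$ matter.

- If $d>4$, then for each choice of the other digits, at most one choice of the first $k/2$ digits gives a point in $2B$.
- If $d\le4$, freezing the next $k/2$ digits moves each point by at most $4\sqrt k/\kappa=0.04\cdot2^{-m/k}$.

In either case at most $2^{m-k/2}$ points remain. Comparing volumes gives $\mathcal D(E,2)\ge(\sqrt2-0.04)\,2^{-m/k}$. Here $\omega\to1$ as $m/(k\log k)\to\infty$. So the condition $\omega\to0$ for the leading constant $1$ cannot be weakened to $\omega=O(1)$.

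### Proof of Theorem 3

Let $C_1$ be a large absolute integer, and let $U$ be a random $k\times C_1k$ sign matrix. By Khintchine's inequality and sub-Gaussian concentration, a fixed unit vector $x$ satisfies $C_1k/2\le\|U^Tx\|_1\le2C_1k$ except with probability $2e^{-cC_1k}$. A union bound over a $\frac1{10}$-net shows that we can fix $U$ with $\|U^Tx\|_1\ge k|x|$ for all $x$.

By duality, each $x\in B$ equals $Uz/k$ for some $z\in[-1,1]^{C_1k}$. This is a Kashin representation [LV], and it can be found by linear programming.

The Lovett–Meka algorithm for Spencer's theorem [LM], started at $z$, finds in randomized polynomial time a sign vector $\sigma$ with $\|U(z-\sigma)\|_\infty\le C\sqrt k$. Thus $\|x-U\sigma/k\|_\infty\le C/\sqrt k$.

Use the alphabet $[L]$ and put $s=\lfloor m/k\rfloor-C_1-2$. If $s<0$, the theorem holds with $q=0$. Otherwise store $\sigma$ in $C_1k$ digits, and store each coordinate of the residual $x-U\sigma/k$ to $s$ base-$L$ digits. The reconstruction is an affine function of these digits, with error at most $CL^{-s}\le L^{C-m/k}$.

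At least $k+1$ coefficients remain. Fix one of them at $1$, and let its column of $F$ supply the constant term. Assign $k$ others to linearly independent rows of $E$ and fix them at $0$. Their columns do not affect the reconstruction, and they can be chosen to make $FE=\mathrm{Id}$. All other unused columns are zero. ∎

## References

- **[AB]** H. Avron and C. Boutsidis, Faster subset selection for matrices and applications, *SIAM J. Matrix Anal. Appl.* 34 (2013); arXiv:1201.0127.
- **[Ba]** W. Banaszczyk, New bounds in some transference theorems in the geometry of numbers, *Math. Ann.* 296 (1993).
- **[Ca]** J. W. S. Cassels, *An Introduction to the Geometry of Numbers*, Springer, 1959.
- **[CFR]** H. S. M. Coxeter, L. Few and C. A. Rogers, Covering space with equal spheres, *Mathematika* 6 (1959).
- **[CG1]** E. Chou and C. S. Güntürk, Distributed noise-shaping quantization: I. Beta duals of finite frames and near-optimal quantization of random measurements, *Constr. Approx.* 44 (2016); arXiv:1405.4628.
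- **[CG2]** E. Chou and C. S. Güntürk, Distributed noise-shaping quantization: II. Classical frames, in *Excursions in Harmonic Analysis*, vol. 5, Birkhäuser, 2017.
- **[DS]** K. R. Davidson and S. J. Szarek, Local operator theory, random matrices and Banach spaces, in *Handbook of the Geometry of Banach Spaces*, vol. I, 2001.
- **[Fe]** W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed., Wiley, 1971.
- **[HS]** T. Huynh and R. Saab, Fast binary embeddings and quantized compressed sensing with structured matrices, *Comm. Pure Appl. Math.* 73 (2020); arXiv:1801.08639.
- **[LM]** S. Lovett and R. Meka, Constructive discrepancy minimization by walking on the edges, *SIAM J. Comput.* 44 (2015).
- **[LV]** Yu. Lyubarskii and R. Vershynin, Uncertainty principles and vector quantization, *IEEE Trans. Inform. Theory* 56 (2010).
- **[ORW]** O. Ordentlich, O. Regev and B. Weiss, New bounds on the density of lattice coverings, *J. Amer. Math. Soc.* 35 (2022); arXiv:2006.00340.
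- **[PS]** A. Paz and C. P. Schnorr, Approximating integer lattices by lattices with cyclic factor groups, *ICALP*, 1987.
- **[Si]** Z. Šidák, Rectangular confidence regions for the means of multivariate normal distributions, *J. Amer. Statist. Assoc.* 62 (1967).
- **[SS]** D. A. Spielman and N. Srivastava, An elementary proof of the restricted invertibility theorem, *Israel J. Math.* 190 (2012); arXiv:0911.1114.
- **[Ve]** R. Vershynin, Introduction to the non-asymptotic analysis of random matrices, in *Compressed Sensing*, Cambridge University Press, 2012.
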